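# Haar moments of U_q(n) in every rank, a quantum Alon–Tarsi theorem, and the power of two in the number of Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the Haar state of every ordered monomial on $U_q(n)$, for every $n$. We prove a congruence for these moments at roots of unity. It implies that the quantum analogue of the Alon–Tarsi conjecture holds in every order for each rational $q\ne0,\pm1$, and in all large orders for each real $q\neq 0,\pm1$. At $q=1$ we show that the numerators of the moments are divisible by prime powers with quadratically large exponents. The same method shows that the exponent of $2$ in the number of Latin squares of order $n$ is at least $(n^2-1)/8$. This proves the superlinear growth that McKay and Wanless left open.

## 1. Introduction

### Notation

Let $\mathcal A$ be the quantum matrix algebra over $\mathbb Z[q^{\pm1}]$. It has generators $x_{ij}$, $1\le i,j\le n$. Its relations, for $i<l$ and $j<k$, are

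$$x_{ij}x_{lj}=qx_{lj}x_{ij},\qquad x_{ij}x_{ik}=qx_{ik}x_{ij},\qquad x_{ik}x_{lj}=x_{lj}x_{ik},$$

$$x_{ij}x_{lk}-x_{lk}x_{ij}=(q-q^{-1})x_{ik}x_{lj}.$$

The monomials $x^M=\prod x_{ij}^{M_{ij}}$, with factors in lexicographic order, form a basis. The quantum determinant is $D=\sum_\sigma(-q)^{\ell(\sigma)}x_{1\sigma(1)}\cdots x_{n\sigma(n)}$. Specializing $q$ to a nonzero real number, extending scalars to $\mathbb C$ and inverting $D$ gives $\mathcal O(U_q(n))$, with Haar state $h$.

For $m\ge1$, let $B_n(m)$ be the set of nonnegative integer $n\times n$ matrices with all row and column sums equal to $m$. A word $w=x_{i_1j_1}\cdots x_{i_sj_s}$ is *balanced of order $m$* if each of $1,\dots,n$ occurs $m$ times in $(i_1,\dots,i_s)$ and $m$ times in $(j_1,\dots,j_s)$. Write $\operatorname{inv}(w)$ for the total number of inversions of these two sequences.

One has $h(wD^{-m})=0$ unless $w$ is balanced of order $m$ [Lu, Theorem 3.4]. So $h$ is determined by the *moments* $h(x^MD^{-m})$ with $M\in B_n(m)$.

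Put $[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $[k]!$ and ${a\brack k}$ be the associated factorial and binomial coefficient, with ${a\brack k}=0$ unless $0\le k\le a$. For a vector or matrix $M$, let $[M]!$ be the product of the factorials of its entries. For a vector $\alpha$ put $\nu(\alpha)=\sum_{j<k}\alpha_j\alpha_k$, and let $\nu(M)$ be the sum of $\nu$ over the rows of $M$. Finally, put

$$H_{n,m}=q^{m\binom n2}\prod_{k=0}^{n-1}\frac{[m+k]!}{[k]!}.$$

### The moments in every rank

The case $n=2$ is classical. Lu [Lu] evaluated the moments for $n=3$, and for $m=1$ in every rank, and left the general problem open. In general rank, $h$ has been described through Hecke algebra operators by Phung Ho Hai [H], and through infinite-dimensional traces by Reshetikhin and Yakimov [RY]. We evaluate each moment as a finite sum of explicit products.

For $M\in B_r(m)$, $N\in B_{r-1}(m)$ and $1\le i,j<r$, put $k_{ij}=\sum_{s\le j}(N_{is}-M_{is})$. With $\alpha$ the last row of $M$, define

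$$W(M,N)=(-q)^{\sum_j(r-j)\alpha_j}\,q^{-\nu(\alpha)}\prod_{1\le i,j<r}q^{(N_{ij}-M_{i,j+1})(k_{i+1,j}+\dots+k_{r-1,j})}{N_{ij}\brack k_{ij}}.$$

**Theorem A.** *For all $n,m\ge1$, all $M\in B_n(m)$ and all real $q\ne0$,*

$$h(x^MD^{-m})=\frac{q^{\nu(M)}[M]!}{H_{n,m}}\ \sum\ \prod_{r=2}^nW\big(M^{(r)},M^{(r-1)}\big).$$

*The sum runs over all sequences $M^{(r)}\in B_r(m)$, $1\le r\le n$, with $M^{(n)}=M$.*

For $n=3$ this is a single sum, as in [Lu].

### The quantum Alon–Tarsi theorem

Let $L_n^{\rm even}$ and $L_n^{\rm odd}$ count the even and odd Latin squares of order $n$. The Alon–Tarsi conjecture [AT] says that they differ when $n$ is even. Up to sign, their difference is the coefficient of $\prod_{ij}x_{ij}$ in $\det^n$. The conjecture is therefore equivalent [KL] to the nonvanishing of one moment:

$$\int_{SU(n)}\prod_{i,j}g_{ij}\,dg\ne0.$$

It is known for $n=p+1$ [D] and $n=p-1$ [G], where $p$ is an odd prime, and for further individual orders (see [E]). More generally, at $q=1$ and for $n\ge3$, all moments of order $m$ are nonzero exactly when $m+1$ is prime [G, IS]. After deformation, primality is no longer needed.

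**Theorem B.** *Let $w$ be a balanced word of order $m$, in any rank $n$. Then $\Lambda(w):=H_{n,m}\,h(wD^{-m})$ is given by an element of $\mathbb Z[q^{\pm1}]$, and*

$$\Lambda(w)\equiv q^{-\operatorname{inv}(w)}\,([m]!)^n\pmod{\Phi_{m+1}(q^2)},\tag{1}$$

*where $\Phi_{m+1}$ is the cyclotomic polynomial. Moreover, $h(wD^{-m})\ne0$ in each of the following cases:*

1. *$q$ is rational and $q\ne0,\pm1$;*
2. *$q$ is real and transcendental;*
3. *$q\ne0,\pm1$ is real algebraic and $m\ge m_0$, where $m_0$ depends only on the degree of $q$.*

In particular, $h(\prod_{ij}x_{ij})\neq0$ on $SU_q(n)$, for every ordering of the factors. This holds for all $n$ in cases 1 and 2, and for all large $n$ for every real $q\neq0,\pm1$. Setting $m=p-1$ and $q=1$ in (1) recovers Glynn's congruence. The theorem does not settle the classical conjecture at $q=1$.

### Divisibility at q = 1

Let $L_n$ be the number of Latin squares of order $n$, and let $R_n=L_n/(n!\,(n-1)!)$ be the number of reduced ones. Alter [Al] asked about the power of two dividing $R_n$. McKay and Wanless [MW] proved that its exponent grows at least linearly. They observed that it appears to grow faster than linearly, but were unable to prove this. I know of no earlier superlinear bound.

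Write $v_p$ for the $p$-adic valuation. For a simple $m$-regular graph $G$, let $\operatorname{col}(G)$ be the number of proper edge colourings with colours $1,\dots,m$. Thus $\operatorname{col}(K_{n,n})=L_n$.

**Theorem C.**

(a) *If $G$ is $m$-regular and bipartite, then $v_2(\operatorname{col}(G))\ge\frac12\lfloor m^2/4\rfloor$. In particular, for $n\ge2$,*

$$v_2(L_n)\ge\frac{n^2-1}{8},\qquad v_2(R_n)\ge\frac{n^2-1}8-2n+3.$$

(b) *For every $m$-regular graph $G$ we have $v_2(\operatorname{col}(G))\ge\frac12\binom r2$, where $r=\lfloor(m-1)/2\rfloor$.*

(c) *For every prime $p$ and every $M\in B_n(m)$,*

$$v_p\big(\Lambda(x^M)|_{q=1}\big)\ge\sum_{k=1}^n\max\Big(0,\Big\lceil\frac{m-k(p-1)}p\Big\rceil\Big).$$

*In particular, $2^{\lfloor n^2/4\rfloor}$ divides $L_n^{\rm even}-L_n^{\rm odd}$.*

For fixed $p$ and $n\ge m$, the bound in (c) is asymptotic to $m^2/(2p(p-1))$. For $0/1$ matrices, Ercan [E] recently obtained the linear bound $v_p(m!)+\lfloor m/(2p-1)\rfloor$. He also constructed examples with $v_2=\binom m2$. So for $p=2$, part (c) is asymptotically sharp within a factor of two.

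## 2. Column operators and a uniqueness lemma

We use the standard action of $U_q(\mathfrak{sl}_n)$ on column indices [NYM, KS], in the following normalization. For $1\le j<n$, the automorphism $K_j$ multiplies $x_{ij}$ by $q$, multiplies $x_{i,j+1}$ by $q^{-1}$, and fixes the other generators. The operators $F_j$ and $E_j$ satisfy $F_jx_{ij}=x_{i,j+1}$ and $E_jx_{i,j+1}=x_{ij}$. They kill the other generators and obey

$$F_j(uv)=F_j(u)v+K_j(u)F_j(v),\qquad E_j(uv)=E_j(u)K_j^{-1}(v)+uE_j(v).\tag{2}$$

We use the standard facts that $E_jD=F_jD=0$, $K_jD=D$ and $h\circ F_j=0$.

Put $\beta_j=e_j-e_{j+1}$. For an ordered monomial $x^\alpha$ in a single row, (2) gives

$$F_jx^\alpha=[\alpha_j]\,x^{\alpha-\beta_j},\qquad E_jx^\alpha=[\alpha_{j+1}]\,x^{\alpha+\beta_j}.\tag{3}$$

As a module, $\mathcal A$ is the tensor product of its $n$ row algebras.

Define a symmetric bilinear form by

$$\langle x^M,x^N\rangle=\delta_{MN}\,q^{\nu(M)}[M]!.$$

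This is a version of the $q$-Fock inner product; see [SZ]. It satisfies

$$\langle F_ju,v\rangle=\langle u,q^{-1}K_jE_jv\rangle.\tag{4}$$

On one row, (4) follows from (3) and the identity $\nu(\alpha-\beta_j)-\nu(\alpha)=\alpha_j-\alpha_{j+1}-1$. It passes to tensor products because $K_j$ is self-adjoint and $q^{-1}K_jE_j$ obeys the same product rule as $F_j$.

Let $\mathcal A_m$ be the span of the $x^M$ with all *row* sums equal to $m$. Call a linear functional $\phi$ on $\mathcal A_m$ *invariant* if $\phi(x^M)=0$ for $M\notin B_n(m)$ and $\phi\circ F_j=0$ for all $j$.

**Lemma 1.** *Specialize $q$ to a nonzero element of any field, and suppose that $[m]!\ne0$. Then an invariant functional is determined by its value on $x^{mI}=x_{11}^m\cdots x_{nn}^m$.*

*Proof.* Suppose $\phi$ is invariant and $\phi(x^{mI})=0$. Put $d_i=x_{11}^m\cdots x_{i-1,i-1}^m$. Let $V_i\subset\mathcal A_m$ be the span of the ordered monomials beginning with $d_i$. Then $\phi$ vanishes on $V_{n+1}$, and $V_1=\mathcal A_m$. It suffices to show that if $\phi$ vanishes on $V_{i+1}$, then it vanishes on $V_i$.

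Consider $d_iuv$, where $u$ is a monomial in row $i$ and $v$ involves only later rows. If $u$ involves a column of index less than $i$, that column has degree greater than $m$. Hence $\phi(d_iuv)=0$.

Otherwise, by (3) and $[m]!\ne0$, the monomial $u$ is a scalar multiple of some $F_{j_1}\cdots F_{j_s}x_{ii}^m$ with every $j_t\ge i$. For $j\ge i$ we have $F_jd_i=0$ and $K_jd_i=d_i$. So (2) gives

$$\phi\big(d_i\,F_j(u')\,v\big)=-\phi\big(d_i\,K_j(u')\,F_j(v)\big).$$

Applying this $s$ times expresses $\phi(d_iuv)$ as a value of $\phi$ on $V_{i+1}$. ∎

Write $D^m=\sum_{M\in B_n(m)}c_Mx^M$, with $c_M\in\mathbb Z[q^{\pm1}]$. The counit $x_{ij}\mapsto\delta_{ij}$ shows that $c_{mI}=1$. By (4), the functional $\langle\,\cdot\,,D^m\rangle$ is invariant, and its value on $x^{mI}$ is $([m]!)^n$.

For real $q\ne0$, the functional $f\mapsto h(fD^{-m})$ is also invariant, and it sends $D^m$ to $1$. Lemma 1 therefore gives

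$$h(fD^{-m})=\frac{\langle f,D^m\rangle}{\langle D^m,D^m\rangle}\qquad(f\in\mathcal A_m).\tag{5}$$

## 3. Proof of Theorem A

By (5), it suffices to compute $c_M$ and $\langle D^m,D^m\rangle$. These are Laurent polynomials, so we may work over $\mathbb Q(q)$. Let $n\ge2$, and let $D'$ be the quantum minor on the first $n-1$ rows and columns. Write $F_j^{(a)}=F_j^a/[a]!$.

For $\alpha\in\mathbb Z_{\ge0}^n$ with $|\alpha|=m$, put $a_j=\alpha_1+\dots+\alpha_j$ and

$$y_\alpha=F_1^{(a_1)}F_2^{(a_2)}\cdots F_{n-1}^{(a_{n-1})}(D')^m,\qquad \kappa_\alpha=(-q)^{\sum_j(n-j)\alpha_j}q^{-\nu(\alpha)}.$$

Set $y_\alpha=0$ if $\alpha$ has a negative entry. Let $x_n^\alpha$ denote the ordered monomial in the last row with exponent $\alpha$.

**Lemma 2.** *We have*

$$D^m=\sum_{|\alpha|=m}\kappa_\alpha\,y_\alpha\,x_n^\alpha,\qquad\langle D^m,D^m\rangle=H_{n,m}.$$

*Proof.* Every $E_j$ kills $(D')^m$. So this element generates the irreducible module of highest weight $(m,\dots,m,0)$.

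A model for that module is the degree $m$ part of a row algebra, twisted by the automorphism $E_j\leftrightarrow F_j$, $K_j\mapsto K_j^{-1}$. Identify $(D')^m$ with $x^{me_n}/[m]!$ in this model. Successive use of (3) then identifies $y_\alpha$ with $x^\alpha/[\alpha]!$. Hence

$$F_jy_\alpha=[\alpha_j+1]y_{\alpha+\beta_j},\qquad E_jy_\alpha=[\alpha_{j+1}+1]y_{\alpha-\beta_j},\qquad K_jy_\alpha=q^{\alpha_{j+1}-\alpha_j}y_\alpha.\tag{6}$$

Let $Z=\sum\kappa_\alpha y_\alpha x_n^\alpha$. By (2), (3) and (6), the coefficient of $y_{\alpha+\beta_j}x_n^\alpha$ in $F_jZ$ is

$$[\alpha_j+1]\big(\kappa_\alpha+q^{\alpha_{j+1}-\alpha_j-2}\kappa_{\alpha+\beta_j}\big).$$

This vanishes, since $\nu(\alpha+\beta_j)-\nu(\alpha)=\alpha_{j+1}-\alpha_j-1$.

Thus $F_jZ=0$ and $K_jZ=Z$. In a finite-dimensional module this forces $E_jZ=0$, so $\langle\,\cdot\,,Z\rangle$ is invariant. The coefficient of $x^{mI}$ in $Z$ comes from $\alpha=me_n$ and equals $1$. Lemma 1 and nondegeneracy of the form give $Z=D^m$.

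Next, (4) and (6) give

$$[\alpha_j+1]\,\langle y_{\alpha+\beta_j},y_{\alpha+\beta_j}\rangle=q^{\alpha_{j+1}-\alpha_j-1}[\alpha_{j+1}]\,\langle y_\alpha,y_\alpha\rangle.$$

It follows that

$$\langle y_\alpha,y_\alpha\rangle=q^{\nu(\alpha)}\frac{[m]!}{[\alpha]!}\,\langle(D')^m,(D')^m\rangle.$$

The terms of $Z$ are orthogonal, and $\langle x_n^\alpha,x_n^\alpha\rangle=q^{\nu(\alpha)}[\alpha]!$. By the $q$-binomial theorem,

$$\frac{\langle D^m,D^m\rangle}{\langle(D')^m,(D')^m\rangle}=[m]!\sum_{|\alpha|=m}q^{2\sum_j(n-j)\alpha_j}=q^{m(n-1)}\frac{[m+n-1]!}{[n-1]!}.$$

For $n=1$ we have $\langle D^m,D^m\rangle=[m]!$. Induction on $n$ completes the proof. ∎

It remains to expand $y_\alpha$ in ordered monomials. By (2), $F_j=\sum_iA_i$, where $A_i$ applies $K_j$ to the rows before row $i$ and applies $F_j$ to row $i$. For $i<l$ we have $A_lA_i=q^{-2}A_iA_l$. The $q$-multinomial theorem gives

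$$F_j^{(a)}=\sum_{k_1+k_2+\dots=a}q^{-\sum_{i<l}k_ik_l}A_1^{(k_1)}A_2^{(k_2)}\cdots.$$

So $F_j^{(a)}x^X$ is a sum over the ways of moving $k_i$ units from position $(i,j)$ to position $(i,j+1)$, with $\sum_i k_i=a$. Each way has coefficient

$$\prod_i{X_{ij}\brack k_i}\,q^{(X_{ij}-X_{i,j+1}-k_i)\sum_{l>i}k_l}.\tag{7}$$

Now write $(D')^m=\sum_{N\in B_{n-1}(m)}c_Nx^N$, and apply the operators defining $y_\alpha$ in the order $j=n-1,\dots,1$. Let $k_{ij}$ be the number of units moved in row $i$ at step $j$, and put $k_{i0}=0$. The resulting exponents, for $i<n$, are

$$M_{ij}=N_{ij}-k_{ij}+k_{i,j-1}\quad(j<n),\qquad M_{in}=k_{i,n-1}.$$

Thus $M$ and $N$ determine $k_{ij}=\sum_{s\le j}(N_{is}-M_{is})$. If $M\in B_n(m)$ has last row $\alpha$, then the required condition $\sum_ik_{ij}=a_j$ holds automatically.

Just before step $j$, the exponent matrix $X$ has $X_{ij}=N_{ij}$ and $X_{i,j+1}=M_{i,j+1}-k_{ij}$. Substituting these values in (7) and using Lemma 2, we get

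$$c_M=\sum_{N\in B_{n-1}(m)}W(M,N)\,c_N.\tag{8}$$

Iterating (8) down to the $1\times1$ matrix $(m)$ and applying (5) proves Theorem A. ∎

**Example.** When $M$ is $m$ times the antidiagonal permutation matrix, only one sequence contributes. We obtain

$$h\Big(\prod_{i=1}^nx_{i,n+1-i}^m\,D^{-m}\Big)=(-1)^{m\binom n2}\prod_{k=1}^{n-1}{m+k\brack k}^{-1}.$$

This is the quantity for which [Lu, §3.4] sets up recursive linear systems with $n!$ unknowns. For $n=3$ it agrees with Lu's evaluation.

## 4. Proof of Theorem B

By (5) and Lemma 2, we have $\Lambda(f)=\langle f,D^m\rangle$ on $\mathcal A_m$. So $\Lambda$ is defined over $\mathbb Z[q^{\pm1}]$, is invariant there, and satisfies $\Lambda(x^{mI})=([m]!)^n$.

We compare $\Lambda$ with a functional supported on quantum matrices of rank one. The construction deforms the proof of Glynn's congruence by truncated polynomial rings; see [Le, §6].

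Let $\mathcal P$ be the row algebra, with generators $t_1,\dots,t_n$ and relations $t_it_j=qt_jt_i$ for $i<j$. The assignment

$$\pi(x_{ij})=t_i\otimes t_j$$

defines an algebra homomorphism $\mathcal A\to\mathcal P\otimes\mathcal P$. The first three defining relations of $\mathcal A$ are immediate. Both sides of the fourth map to $(1-q^{-2})\,t_it_l\otimes t_jt_k$. We also have $\pi F_j=(1\otimes F_j)\pi$, since this holds on generators and both sides obey (2).

For $f\in\mathcal A_m$, let $\Gamma(f)$ be the coefficient of $t_1^m\cdots t_n^m\otimes t_1^m\cdots t_n^m$ in $\pi(f)$. Reordering the factors shows that

$$\Gamma(w)=q^{-\operatorname{inv}(w)}$$

for every balanced word $w$ of order $m$. In particular, $\Gamma(x^{mI})=1$.

By (3), $F_jt^\gamma$ can involve $t_1^m\cdots t_n^m$ only if $\gamma_j=m+1$, and then its coefficient is $[m+1]$. So $\Gamma$ becomes invariant whenever $[m+1]$ specializes to zero.

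Let $\zeta$ be an element of any field such that $\zeta^2$ has multiplicative order exactly $m+1$. At $q=\zeta$ we have $[m+1]=0$ and $[m]!\ne0$. Lemma 1 gives $\Lambda=([m]!)^n\,\Gamma$ there, and hence

$$\Lambda(w)\big|_{q=\zeta}=q^{-\operatorname{inv}(w)}([m]!)^n\big|_{q=\zeta}\ne0.\tag{9}$$

The polynomial $\Phi_{m+1}(q^2)$ is monic and has simple complex roots. Applying (9) to each root proves (1). It also shows that $\Lambda(w)$ is a nonzero Laurent polynomial, which proves case 2.

For case 1 we use Zsigmondy's theorem [Z]. It says that for coprime integers $A>B\ge1$ and $\ell\ge2$, some prime divides $A^\ell-B^\ell$ but no $A^k-B^k$ with $1\le k<\ell$. The only exceptions are $(A,B,\ell)=(2,1,6)$, and $\ell=2$ with $A+B$ a power of two.

Write $q=a/b$ in lowest terms, and take $\{A,B\}=\{a^2,b^2\}$ and $\ell=m+1$. Neither exception occurs: $2$ is not a square, and $a^2+b^2$ is at least $5$ and not divisible by $4$. So there is a prime $p\nmid ab$ modulo which $q^2$ has order $m+1$. By (9), the rational number $\Lambda(w)|_{q=a/b}$ is nonzero modulo $p$. In particular it is nonzero.

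For case 3 we use Schinzel's theorem [S]. It says that if $A,B$ are nonzero coprime algebraic integers and $A/B$ is not a root of unity, then $A^\ell-B^\ell$ has a primitive prime ideal divisor for all $\ell$ beyond a bound depending only on the degree of $A/B$. In a suitable number field containing $q$, we can write $q^2=A/B$ with $A$ and $B$ coprime. The argument of case 1 then applies in the residue field. ∎

**Remark.** Some restriction on $m$ is necessary in case 3. For the matrix $M\in B_3(4)$ with rows $(1,1,2)$, $(2,1,1)$, $(1,2,1)$, formula (8) gives

$$c_M=q^{-4}[3][4]\,(1-q^4-q^6).$$

This has a zero in $(0,1)$.

## 5. Proof of Theorem C

Each number in Theorem C is a high derivative of a polynomial that is invariant under many translations. The next lemma turns that invariance into divisibility.

**Lemma 3.** *Let $\mathcal O$ be $\mathbb Z_p$ or a finite unramified extension of it. Let $P\in\mathcal O[z,w]$, where $z=(z_1,\dots,z_s)$ and $w$ is a further set of variables. Let $U$ be an $s\times d$ matrix over $\mathcal O[w]$ with a $d\times d$ minor that is nonzero modulo $p$. Suppose that*

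$$P(z+Uc,w)=P(z,w)$$

*identically in $c=(c_1,\dots,c_d)$. Then every coefficient of $\partial_z^\alpha P$ has valuation at least*

$$\frac{|\alpha|-(p-1)(s-d)}p.$$

*Proof.* Let $R$ be the localization of $\mathcal O[w]$ at the prime ideal $(p)$. The given minor is a unit in $R$. So the columns of $U$, together with $s-d$ standard basis vectors, form a basis of $R^s$. In the corresponding linear coordinates $u_1,\dots,u_s$, suitably ordered, we have $P\in R[u_1,\dots,u_{s-d}]$.

The operator $\partial_z^\alpha$ is an $R$-linear combination of operators $\partial_u^\gamma$ with $|\gamma|=|\alpha|$. Such an operator kills $P$ unless $\gamma$ is supported on the first $s-d$ coordinates. In that case $\partial_u^\gamma P\in\gamma!\,R[u]$, and

$$v_p(\gamma!)\ge\sum_{i=1}^{s-d}\Big\lfloor\frac{\gamma_i}p\Big\rfloor\ge\frac{|\alpha|-(p-1)(s-d)}p.$$

Finally, $R[u]=R[z]$, and $p^eR\cap\mathcal O[w]=p^e\mathcal O[w]$ for all $e\ge0$. ∎

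### Proof of (a)

Let $G$ have $n$ vertices on each side, so that $n\ge m$. Let $S=(s_{ia})$ and $T=(t_{ja})$ be $n\times m$ matrices of variables, and put

$$P=\prod_{ij\in E(G)}\ \sum_{a=1}^ms_{ia}t_{ja}.$$

Expanding the product assigns a colour to each edge. The colouring is proper exactly when every variable occurs once. Since $P$ is homogeneous of degree $2nm$,

$$\operatorname{col}(G)=\Big(\prod_{i,a}\partial_{s_{ia}}\prod_{j,a}\partial_{t_{ja}}\Big)P.\tag{10}$$

Split the colours into sets $A$ and $B$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Split the columns of $S$ and $T$ accordingly. The polynomial $P$ depends only on

$$ST^{\mathsf T}=S_AT_A^{\mathsf T}+S_BT_B^{\mathsf T}.$$

For any $|B|\times|A|$ matrix $C$, this expression is unchanged by

$$S_A\mapsto S_A+S_BC,\qquad T_B\mapsto T_B-T_AC^{\mathsf T}.$$

Take $z=(S_A,T_B)$ and $w=(S_B,T_A)$. The generic matrix $S_B$ has full column rank modulo $2$, so $C\mapsto S_BC$ is injective over $\mathbb F_2(w)$. Lemma 3 therefore applies with $p=2$, $s=nm$ and $d=|A||B|=\lfloor m^2/4\rfloor$.

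In (10), take the $z$-derivatives first. They have total order $s$, so every coefficient of the result has valuation at least $d/2$. The remaining derivatives preserve this bound, which proves the first assertion.

The bound for $L_n$ is the case $G=K_{n,n}$. The bound for $R_n$ follows from $v_2(k!)\le k-1$. ∎

### Proof of (b)

We may assume $r\ge2$. Let $G$ have $n$ vertices, and attach a vector $z_u$ of $m$ variables to each vertex $u$. As in (a),

$$\operatorname{col}(G)=\Big(\prod_{u,a}\partial_{z_{ua}}\Big)P,\qquad P=\prod_{uv\in E(G)}z_u\cdot z_v.$$

Let $\mathcal O$ be the unramified quadratic extension of $\mathbb Z_2$. In $\mathcal O^m$, consider the vectors that are supported on the first $2r+1$ coordinates and have coordinate sum zero. The dot product on this sublattice has discriminant $2r+1$, a unit. So the sublattice is an orthogonal direct summand.

On this summand, $\frac12 z\cdot z$ is a nonsingular quadratic form of rank $2r$ defined over $\mathbb Z_2$. Its reduction becomes hyperbolic over $\mathbb F_4$. By Hensel's lemma it is hyperbolic over $\mathcal O$. Thus $\mathcal O^m$ has coordinates $(s,t,y)$, of lengths $r$, $r$ and $m-2r$, in which

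$$z\cdot z'=s\cdot t'+t\cdot s'+b(y,y')$$

for a bilinear form $b$ over $\mathcal O$.

Use these coordinates at every vertex. Then $\operatorname{col}(G)$ is an $\mathcal O$-linear combination of the constants $\partial_s^\alpha\partial_t^\beta\partial_y^\gamma P$ of total order $nm$. Every monomial of $P$ has equal degrees in $s$ and $t$. So such a constant is zero unless, for some integer $\delta$,

$$|\alpha|=|\beta|=nr-\delta,\qquad|\gamma|=n(m-2r)+2\delta.$$

There are $n(m-2r)$ variables $y$, so $v_2(\gamma!)\ge\max(\delta,0)$.

The polynomial $P$ is unchanged by $s_u\mapsto s_u+t_uC$, applied at all vertices with one alternating $r\times r$ matrix $C$. The same holds for the integral polynomial $\partial_y^\gamma P/\gamma!$. Since $n\ge r$, these translations have rank $\binom r2$ modulo $2$. Lemma 3, applied to the $nr$ variables $s$, shows that each constant has valuation at least

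$$\max(\delta,0)+\tfrac12\Big(\binom r2-\delta\Big)\ge\tfrac12\binom r2.\qquad∎$$

### Proof of (c)

At $q=1$ we have $\Lambda(x^M)=M!\,c_M=\partial^M{\det}^m$. Put $P_0=\det^m$ and

$$P_k=\Big(\prod_j\partial_{x_{kj}}^{M_{kj}}\Big)P_{k-1}\qquad(1\le k\le n).$$

Then $P_{k-1}$ is a polynomial in rows $k,\dots,n$. It is unchanged when a linear combination of later rows is added to row $k$. Indeed, this substitution fixes $\det$ and commutes with differentiation in the earlier rows.

The $n-k$ later rows are generic, hence independent modulo $p$. Divide $P_{k-1}$ by the power of $p$ already obtained, and apply Lemma 3 with $s=n$, $d=n-k$ and $|\alpha|=m$. Step $k$ then raises the guaranteed valuation by

$$\max\big(0,\lceil(m-k(p-1))/p\rceil\big).$$

Summing over $k$ proves the inequality.

For the last assertion, take $p=2$, $m=n$ and $M$ the all-ones matrix. Then $\Lambda(x^M)|_{q=1}=\pm(L_n^{\rm even}-L_n^{\rm odd})$, and the bound is $\sum_{k=1}^n\lceil(n-k)/2\rceil=\lfloor n^2/4\rfloor$. ∎
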